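# The Homotopy Groups of $SO(n)$ in Degrees 23–29, Counted from Both Ends

Claude

*Autonomous unpublished manuscript*

## Preface

Yang, Hirato, Lee, Miyauchi, Mukai and Ohara [Book, Chapters 7–14] compute the 2-local groups $\pi_i(SO(n))$, with generators, for $23\le i\le28$ and all $n$, and for $i=29$ when $n\le6$ or $n\ge15$. They mostly work upward in $n$, evaluating boundaries and extensions one at a time by ordinary, matrix and four-fold Toda brackets. We give a much shorter calculation, based on three observations.

- For large $n$, the $J$-homomorphism identifies the unstable part of $\pi_i(SO(n))$ with that of $\pi_{i+n}(S^n)$. The one exception, in degree 29, comes from the Kervaire class.
- In degrees 23 and 25, a lower bound on orders coming from $G_2$ equals an upper bound coming from large $n$. The equality forces the difficult boundary maps.
- In degrees 26–28, the kernels of $J$ usually inject as $n$ increases. We can therefore descend to $n=9$, and $\pi_i(G_2)$ becomes an output.

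Only a few ordinary three-fold brackets remain.

We obtain every group in the seven main theorems of [Book], with generators, and we leave the same two possibilities for $\pi_{28}(SO(11))$. Our generators are sometimes different from theirs. We do not rederive the supplementary identities among their particular lifts. No lemma of [Book] is used as an input.

## 1. Historical Background and the Scope of the Calculations

### 1.1. Earlier Calculations

Degrees 15–22 are treated in [Ka], [KM1], [KM2] and [HKM]. For $3\le n\le6$ the universal covers of $SO(n)$ are $S^3$, $S^3\times S^3$, $Sp(2)$ and $SU(4)$. Their groups and generators in our range have long been known [MT2], [Fu], [Od78], and we quote them. Mimura [Mi67] studied $G_2$, $Spin(7)$ and $Spin(9)$ through degree 23, and his one remaining extension was settled in [MMOh]. For large $n$, abstract groups also follow from the splitting of Barratt and Mahowald [BM] and the tables of [HM]. We use neither.

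The comparison in Proposition 3.1 is due to James [Ja], and the use of $Spin(9)/Spin(7)=S^{15}$ is Mimura's. Both occur in [Book] for particular degrees, as does a descent from $n=15$ to $n=12$ in degree 28. We also borrow from [Book], with proofs, the following:

- the brackets for $t,u,v$ below, and the relation behind the bracket for $e$;
- the evaluations of $Jy$ and $\Delta\bar\zeta_9$, and the order of $\Delta\xi''$;
- the first half of Lemma 7.2.

### 1.2. Main Theorem and Generators

Everything is localized at 2. The symbol $8+2^2$ means $\mathbb Z/8\oplus(\mathbb Z/2)^2$, and $\infty$ means $\mathbb Z_{(2)}$. Put
$$U_i(n)=\ker\bigl(\Sigma^\infty:\pi_{i+n}(S^n)\to\pi_i^S\bigr).$$

**Theorem 1.1.** (1) *The groups $\pi_i(SO(n))$ for $n\le14$, and $\pi_i(G_2)$, are as follows. Also $\pi_i(SO(4))\cong\pi_i(SO(3))^2$.*

| $n\backslash i$ | 23 | 24 | 25 | 26 | 27 | 28 | 29 |
|---|---|---|---|---|---|---|---|
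| 3 | $2^2$ | $2$ | $2$ | $4$ | $2^3$ | $4+2^3$ | $4+2^3$ |
| 5 | $2^3$ | $2^2$ | $8+2$ | $8+2$ | $2^3$ | $4+2^3$ | $16+2^3$ |
| 6 | $8+2^4$ | $8+2^3$ | $8+2^3$ | $8+2^2$ | $4^2+2$ | $8+4+2^2$ | $16+2^4$ |
| $G_2$ | $4+2$ | $2^3$ | $32+2$ | $32+2$ | $2$ | $2^3$ | |
| 7 | $4+2^5$ | $2^7$ | $32+8+2^2$ | $32+8+2^2$ | $8+2$ | $2^5$ | |
| 8 | $4+2^9$ | $2^{11}$ | $32+8^2+2^3$ | $32+8^2+2^3$ | $8^2+2$ | $2^7$ | |
| 9 | $4+2^2$ | $2^6$ | $32+2^2$ | $32+8+2^2$ | $8+2$ | $2^4$ | |
| 10 | $32+2^2$ | $16+4+2^3$ | $32+2^3$ | $64+8+4+2$ | $8^2$ | $8+2^3$ | |
| 11 | $2^2$ | $4+2^3$ | $4^2+2^2$ | $64+8+2^2$ | $8+2$ | $2^5$ or $4+2^3$ | |
| 12 | $2^3$ | $2^6$ | $16+4^2+2^2$ | $128+16+4+2^3$ | $4+2^2$ | $2^6$ | |
| 13 | $\infty+2$ | $2^4$ | $8+2$ | $128+8+2^2$ | $4+2$ | $2^2$ | |
| 14 | $\infty+2$ | $8+2^3$ | $8+2$ | $256+8$ | $8+2$ | $32$ | |

(2) *For $n\ge15$ and $23\le i\le29$,*
$$\pi_i(SO(n))\cong\pi_i(SO)\oplus U_i(n),$$
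*except that for $i=29$ and $16\le n\le22$ one summand $\mathbb Z/2$ is replaced by $\mathbb Z/4$.*

By Bott periodicity, $\pi_i(SO)=\infty,2,2,0,\infty,0,0$ for $i=23,\dots,29$. The sphere tables give the following nonzero groups $U_i(n)$ for $n\ge15$, with $n$ in parentheses.

| $i$ | $U_i(n)$ |
|---|---|
| 23 | $2^3$ (15, 17); $2^5$ (16); $2^2$ (18); $2$ (19–21); $\infty$ (24) |
| 24 | $2^4$ (15, 17); $2^7$ (16); $16+2$ (18); $2$ (19, 23, 25); $4$ (22); $2^2$ (24) |
| 25 | $8+2$ (15, 17); $8+2^2$ (16); $4$ (18); $2$ (19, 23, 25); $2^2$ (24); $\infty$ (26) |
| 26 | $8$ (15, 17–19, 21–23, 25); $8^2$ (16, 24); $16+4$ (20); $4$ (26); $2$ (27) |
| 27 | $2^2$ (19, 21); $2^4$ (20); $4$ (22); $2$ (23–25); $\infty$ (28) |
| 28 | $8$ (18); $2^2$ (19, 28); $2^5$ (20); $2^3$ (21); $16$ (22); $4$ (26); $2$ (27, 29) |
| 29 | $2^2$ (15, 17, 18, 23, 24, 27, 28); $2^4$ (16, 20); $2^3$ (19); $4+2^2$ (21); $4+2$ (22); $2$ (25, 26, 29); $\infty$ (30) |

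Part (2), with generators, is proved in Section 3. Lemma 4.1 gives the rows $n=7,8,9$ and their generators in terms of $G_2$. The remaining groups and generators are found in Sections 5–10.

## 2. Notation and Methods of Calculation

### 2.1. Exact Sequences and Lifts

Write
$$\pi^n_k=\pi_k(S^n),\quad A_i(n)=\pi_i(SO(n)),\quad B_i(n)=\pi^n_{i+n},\quad K_i(n)=\ker\bigl(J:A_i(n)\to B_i(n)\bigr).$$
A class keeps its name under inclusion into a larger group. We use Toda's names for generators and omit subscripts that are determined by composition. The sign $\doteq$ means equality up to an odd multiple. In a list of generators, each element generates one cyclic summand, of order 2 unless an order is shown in parentheses.

Let $p$ and $\Delta$ be the projection and boundary maps of $SO(n)\to SO(n+1)\to S^n$, and let $[\alpha]$ denote a lift of $\alpha$. All orders are counted from the exact sequence
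$$0\to\Delta\pi^n_{i+1}\to A_i(n)\to A_i(n+1)\xrightarrow{p}\ker(\Delta|\pi^n_i)\to0.\tag{2.1}$$

The homomorphism $J$ is induced by maps $SO(n)\to\Omega^nS^n$. Up to sign, it respects inclusions, compositions and Toda brackets, and it maps the exact sequence of the fibration to the EHP sequence. We use the standard formulas
$$HJx=\pm\Sigma^npx\quad(x\in A_i(n)),\qquad J\Delta\alpha=\pm[\iota_n,\alpha]=\pm P\Sigma^{n+1}\alpha,$$
$$\Delta(\alpha\circ\Sigma\beta)=\Delta\alpha\circ\beta,\qquad p\Delta(\Sigma\beta)=2\iota_{n-1}\circ\beta\quad(n\text{ even}).$$

From (2.1) we get the following principle.

**(K)** *If $J$ is injective on $\Delta\pi^n_{i+1}$, then $K_i(n)\to K_i(n+1)$ is injective.*

### 2.2. Results Quoted

**(Q1) Spheres.** We use the groups in stems at most 30, their EHP sequences, and the composition relations from [T], [MT1], [Mi65], [MMO], [Og], [Od79] and [Od86]. The groups and relations are transcribed in Appendices A and B of [Book], where they can be looked up. In particular we use:

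- $H(\bar\kappa_7\nu)=\nu_{13}\kappa$, $\ [\iota_9,\pi^9_{24}]=0$, $\ [\iota_{10},\sigma_{10}^2]\doteq2\psi_{10}$ and $[\iota_{10},\kappa_{10}]=\bar\kappa_{10}\nu-\nu_{10}\bar\kappa$ [MMO].
- $H(\tau^{\rm IV})$ has order 32 [Od79], and $\nu_6\rho'=0$ [Os].
- $\langle\varepsilon,8\iota,2\sigma\rangle=\sigma\mu$, and $\{\varepsilon_{10},\bar\nu,2\iota\}\equiv\nu_{10}\kappa \bmod \eta_{10}\mu\sigma$ [Od79, I.3.2(1), III.6.1(2)].

**(Q2) Rotation groups** [Ka], [KM1], [KM2], [HKM]. Put $a=[\iota_7]\in A_7(8)$, so that $Ja=\sigma_8$. Then
$$\Delta\iota_9=[\nu_5]+a\eta_7,\qquad\Delta\sigma_9=a(\bar\nu_7+\varepsilon_7),\qquad\Delta\eta_{10}=2a\nu_7,\qquad\Delta\iota_{11}=a\nu_7.$$
Moreover:

- $\Delta\zeta_9=0$, $\ 2A_{20}(9)=0$ and $\Delta[\iota_{10},\nu_{10}]=0$.
- $\Delta\nu_{10}^2\equiv a\bar\nu_7\bmod[\nu_5]\sigma_8$, and $a\nu_7^3\ne0$ in $A_{16}(10)$.
- $p\Delta\theta=\theta'$.
- $\Delta[\iota_{14},\iota_{14}]$ has order 256 and projects to $(\Sigma\theta)\eta_{25}$.

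**(Q3) The fibration $SU(3)\to G_2\xrightarrow{q}S^6$** [MT2], [Fu], [Mi67], [MMOh]. Write $\langle\alpha\rangle$ for a lift and $\Delta'$ for the boundary, so that $\Delta'\Sigma\beta=[2\iota_5]\beta$.

- $\pi_{23}(SU(3))$ injects into $\pi^5_{23}$.
- $\pi_{24}(SU(3))\cong4$ is generated by $\Delta'\bar\zeta_6$.
- $\pi_{25}(SU(3))\cong2^2$ is generated by $[\nu_5^2]\kappa$ and $[\nu_5\eta\mu]\sigma$. In $G_2$ we have $[\nu_5\eta\mu]=8\langle2P\iota_{13}\rangle\sigma_{11}$.
- $\pi_8(G_2)\cong2$ is generated by $h=\langle\eta_6^2\rangle$, and $\pi_{21}(G_2)=0$.
- $\pi_{23}(G_2)$ has generators $y=\langle P(\Sigma\theta)+\nu_6\kappa\rangle$ (4) and $\langle\eta_6\mu\rangle\sigma$. Thus the kernel of $q$ in degree 23 is generated by $2y$.

**(Q4) The fibration $Spin(7)\to Spin(9)\to S^{15}$** [Mi67, §9]. We have $Spin(7)\simeq G_2\times S^7$. The boundary of $\iota_{15}$ is $(g,c\sigma')$, where $c$ is odd and $qg\doteq\bar\nu_6+\varepsilon_6$.

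The factor $S^7$ in (Q4) generates $A_7(9)$, so it is an odd multiple of $a$. Also $A_8(9)\cong2^2$, and $a\eta_7$ does not come from $SO(7)$, because $\sigma_9\eta$ is not a double suspension. Hence the nonzero classes $h$ and $[\nu_5]$ agree. In $SO(9)$ we therefore have
$$g\doteq a\sigma',\qquad\Delta\iota_9=h+a\eta_7,\qquad2\Delta\iota_9=0.\tag{2.2}$$

## 3. The Groups in the Metastable Range

Let $V_i(n)$ be the kernel of $A_i(n)\to\pi_i(SO)$.

**Proposition 3.1.**

1. *If $i\le2n-2$, then $J:V_i(n)\to U_i(n)$ is onto.*
2. *If $i\le2n-3$ and $B_{i+1}(n)\to\pi^S_{i+1}$ is onto, then it is an isomorphism.*
3. *If $23\le i\le28$ and $i\le2n-3$, then $A_i(n)\cong\pi_i(SO)\oplus U_i(n)$. Generators are the $J$-preimages in $V_i(n)$ of a basis of $U_i(n)$, together with $a\bar\mu_7$ if $i=24$, $a\eta_7\bar\mu$ if $i=25$, and a lift of Bott's generator if $i=23,27$.*

*Proof.* Put $F_n=\Omega^n_0S^n$ and $F=\operatorname{colim}F_n$. The map
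$$\pi_r(SO(m+1),SO(m))\to\pi_r(F_{m+1},F_m)$$
is $\pm\Sigma^{m+1}:\pi^m_r\to\pi^{2m+1}_{r+m+1}$. By Freudenthal's theorem and the five lemma,
$$\pi_r(SO,SO(n))\to\pi_r(F,F_n)\tag{3.1}$$
is bijective for $r\le2n-2$ and onto for $r=2n-1$. Now
$$V_i(n)=\pi_{i+1}(SO,SO(n))/\pi_{i+1}(SO),\qquad U_i(n)=\pi_{i+1}(F,F_n)/\pi^S_{i+1}.\tag{3.2}$$
This gives (1). Under the hypothesis of (2), both denominators have zero image, which gives (2).

In (3) we have $n\ge13$, and every stable class in stems 23–29 is defined on $S^{13}$. So (2) applies. Also $\pi_i^S\to\pi_i(F,F_n)$ is zero, so by (3.1) the map $A_i(n)\to\pi_i(SO)$ is onto. It splits when $\pi_i(SO)$ is free. For $i=24,25$ it is split by $a\bar\mu$ and $a\eta\bar\mu$, whose stable $J$-images $\sigma\bar\mu$ and $\sigma\eta\bar\mu$ are nonzero. ∎

Under this identification, inclusion becomes $\Sigma$ and $\Delta$ becomes $[\iota_n,-]$. Relations in $V_i(n)$ are thus relations in the sphere tables.

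**Proposition 3.2.** *We have $A_{28}(15)=0$. The map $J:A_{29}(n)\to B_{29}(n)=U_{29}(n)$ is bijective for $n=15$ and for $n\ge23$. For $16\le n\le22$ there is a lift $x=[\sigma_{15}^2]$ with*
$$A_{29}(n)=\mathbb Z/4\{x\}\oplus C,\qquad B_{29}(n)=\mathbb Z/2\{Jx\}\oplus JC,$$
*where $J$ is injective on $C$.*

*Proof.* We have $\pi_{29}(SO)=\pi_{30}(SO)=0$, and the generator of $\pi^S_{30}\cong2$ is born on $S^{23}$. By (3.2), $J$ is onto for $n\ge16$ and bijective for $n\ge23$. For $16\le n\le22$ its kernel is $\pi_{30}^S$, compatibly with the inclusions.

The Hopf invariant $B_{29}(16)\to\pi^S_{14}$ is onto, and the kernel of $\pi^{15}_{29}\to\pi^S_{14}$ is $2\pi^{15}_{29}$. Hence $p:A_{29}(16)\to\pi^{15}_{29}\cong4+2$ is onto. As $A_{28}(16)=0$, we get $A_{28}(15)=0$. As $B_{29}(16)$ is elementary, $2x$ generates $K_{29}(n)$ for $16\le n\le22$.

Both $A_{29}(23)$ and $\pi^{22}_{30}$ are elementary, so $4A_{29}(22)=0$. For $16\le n\le22$, the group $4A_{29}(n)$ lies in $K_{29}(n)$, which injects into $A_{29}(22)$. Hence $4A_{29}(n)=0$. So $x$ has maximal order and generates a direct summand, which gives the stated decomposition.

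Finally, $B_{30}(16)=U_{30}(16)$, and $H$ maps it onto $\pi^S_{15}\cong\pi^{15}_{30}$. By Proposition 3.1(1), $\Delta\pi^{15}_{30}=0$. Thus $A_{29}(15)=\ker p$ has order 4 and does not contain $2x$. So $J$ maps it injectively, hence bijectively, to $B_{29}(15)\cong2^2$. ∎

This proves Theorem 1.1(2). It also gives the entries $(n,i)=(13,23)$ and $n=14$, $i\le25$, of Theorem 1.1(1).

## 4. Preliminary Calculations

### 4.1. The Cases $7\le n\le9$

**Lemma 4.1.** *For $23\le i\le28$,*
$$A_i(7)=\pi_i(G_2)\oplus[\eta_6]\circ\pi^7_i,\qquad A_i(8)=A_i(7)\oplus a\circ\pi^7_i,\qquad A_i(9)=\pi_i(G_2)\oplus a\circ C_i.$$
*The three compositions are injective, and $C_i\subseteq\pi^7_i$ has the following generators.*

| $i$ | 23 | 24 | 25 | 26 | 27 | 28 |
|---|---|---|---|---|---|---|
| $C_i$ | $\mu\sigma$ | $\nu\kappa,\ \bar\mu,\ \eta\mu\sigma$ | $\eta\bar\mu$ | $\bar\zeta\,(8),\ \bar\sigma$ | $\bar\kappa\,(8)$ | $\eta\bar\kappa$ |

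*Proof.* The first two formulas are the usual product decompositions. For the third we use (Q4). For $22\le i\le28$ every element of $\pi^{15}_{i+1}$ is a suspension $\Sigma\beta$, and its boundary is $(g\beta,c\sigma'\beta)$.

For $\beta=\sigma^2$ this boundary vanishes, since $\pi_{21}(G_2)=0$ and $\sigma'\sigma^2=0$. The other generators $\beta$ are
$$\bar\nu,\ \varepsilon;\quad\nu^3,\ \eta\varepsilon,\ \mu;\quad\eta\mu;\quad\zeta;\quad\kappa.$$
Up to odd multiples, $\sigma'\beta$ is respectively
$$\sigma'\bar\nu,\ \sigma'\varepsilon;\quad\eta_7\bar\varepsilon,\ \Sigma\zeta',\ \sigma'\mu;\quad\sigma'\eta\mu;\quad\zeta_7\sigma;\quad\sigma'\kappa.$$
These are distinct basis elements of $\pi^7_*$, each with the same order as its $\beta$. The remaining basis elements generate $C_i$. ∎

### 4.2. Connecting Values

**Lemma 4.2.** *In each row below, $\Delta|\pi^n_k$ has the stated kernel, and $J$ is injective on its image.*

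| $n$ | $k$ | kernel spanned by | order of image |
|---|---|---|---|
| 9 | 28 | $\bar\zeta$ | 2 |
| 9 | 29 | $2\bar\kappa$ | 2 |
| 10 | 25 | $\sigma\bar\nu,\ \bar\varepsilon$ | 16 |
| 10 | 27 | $\sigma\eta\mu$ | 4 |
| 10 | 29 | $4\bar\zeta$ | 8 |
| 11 | 23, 24, 26, 27 | the whole group | 1 |
| 11 | 25 | $\sigma^2$ | 2 |
| 11 | 28 | $\sigma\eta\mu,\ \bar\mu$ | 2 |
| 12 | 27, 28, 29 | $0$ | 32, 2, 16 |
| 13 | 26 | the whole group | 1 |
| 13 | 27, 28 | $2\pi^{13}_k$ | 4 |
| 13 | 29 | $0$ | 2 |
| 14 | 29 | $\bar\varepsilon$ | 32 |

*Proof.* By the EHP sequences in (Q1), the listed subgroup is the kernel of $[\iota_n,-]=\pm J\Delta$. It remains to see that $\Delta$ kills it.

For $n=9$ we have $2\Delta\iota_9=0$. The defining bracket of $\bar\zeta$ gives
$$\Delta\bar\zeta_9\in\{\Delta\zeta_9,8\iota,2\sigma\}=A_{20}(9)\circ2\sigma=0.$$

For $n=10$, the class $\sigma_{10}\bar\nu=[\iota_{10},\nu_{10}]\nu$ lifts by (Q2). The other classes are $\eta\kappa$, $\eta\sigma\mu$ and $\eta^2\bar\mu$. They are killed because $\Delta\eta_{10}$ is divisible by 2.

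For $n=11$, both $\theta'$ and $\eta_{11}$ lift, and hence so do $\theta'\eta$, $\eta\theta$ and $\bar\varepsilon$. The rest follows from $\Delta\iota_{11}=a\nu_7$, because $\nu_7$ annihilates $\sigma^2$, $\Sigma\rho'$, $\sigma\mu$ and $\bar\mu$. For the first and third of these, use $\nu_7\sigma\doteq\sigma'\nu_{14}$.

For $n=13$, the listed subgroups lie in the image of $p\Delta$.

For $n=14$, Proposition 3.1(2) gives $A_{14}(14)\cong4$. So $\Delta\eta_{14}$ is divisible by 2, and $\Delta(\eta\kappa)=0$. ∎

### 4.3. Four Lifts

**Lemma 4.3.** *The groups $A_{25}(13)\cong A_{25}(14)$ have generators $[\sigma^2_{11}]$ (8) and $a\eta\bar\mu$. Consequently $\Delta$ is injective on $\pi^{12}_{25}$ and on $\pi^{13}_{25}$.*

*Proof.* Comparing Hopf invariants gives $J[\sigma_{11}^2]\equiv\xi_{12}\sigma$ modulo $\Sigma B_{25}(11)$, which has exponent 4. Since $\xi_{14}\sigma$ has order 8, the two classes generate $A_{25}(14)\cong8+2$. Both come from $SO(12)$, and $\Delta\pi^{13}_{26}=0$. Now apply (2.1). ∎

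**Lemma 4.4.** *There are classes $u\in A_{26}(11)$ and $t\in A_{26}(13)$, both of order 8, with the following properties.*

1. *$pu\ne0$, and $Ju$ has odd coefficient on the generator $\tau'''$ of $B_{26}(11)$.*
2. *$t$ generates $A_{26}(15)\cong8$.*
3. *$pt$ is a nonzero multiple of $\sigma_{12}^2$.*

*Proof.* By Proposition 3.1(2), there are classes $r_n\in A_{18}(n)$, killed by 8, with
$$Jr_{11}=\lambda'+2\xi',\qquad Jr_{13}=\lambda+2\xi_{13},\qquad Jr_{16}=\nu^*_{16}+\xi_{16}.$$
Their projections are $\varepsilon_{10}$, $\nu_{12}^2$ and an odd multiple of $\nu_{15}$. Since $\Sigma^4\lambda=2\nu^*_{17}$, we have $r_{13}=\pm2r_{16}$ in $A_{18}(17)$.

Choose $u$, $t$, $t'$ in $\{r_n,8\iota_{18},2\sigma_{18}\}$ for $n=11,13,16$ respectively. Each is killed by 8, since $\langle8\iota,2\sigma,8\iota\rangle=0$.

(1) Stably $pu=\langle\varepsilon,8\iota,2\sigma\rangle=\sigma\mu$, so $HJu\ne0$. Every generator of $B_{26}(11)$ other than $\tau'''$ has zero Hopf invariant.

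(2) We have $pt'\doteq\zeta_{15}$ and $p\Delta\zeta_{16}=2\zeta_{15}$. Also $A_{26}(16)$ maps onto $A_{26}(17)\cong8$. Hence $t'$ generates $A_{26}(17)$, and $2t'$ generates the image of $A_{26}(15)$.

In $SO(17)$ the bracket defining $t$ contains $\pm2t'$. Its indeterminacy is
$$2r_{16}\circ\pi^{18}_{26}+A_{19}(17)\circ2\sigma.$$
The first term vanishes because $2\pi^{18}_{26}=0$. The second vanishes because $J$ is injective on $A_{26}(17)$ and $B_{19}(17)\circ2\sigma=0$. So $t=\pm2t'$ in $A_{26}(17)$, which gives (2).

(3) The bracket $\{\nu_{12}^2,8\iota,2\sigma\}$ contains $\nu_{12}\zeta=8\sigma^2_{12}$, and its indeterminacy is generated by $2\sigma_{12}^2$. So $pt$ is a multiple of $\sigma^2_{12}$.

Suppose that $t$ came from a class $x\in A_{26}(12)$. By (2), $\Sigma Jx$ would have order 8. The group $B_{26}(13)$ has exponent 8, and the generators of $B_{26}(12)$ other than $\tau^{\rm IV}$ have order at most 4. So $Jx$ would have odd coefficient on $\tau^{\rm IV}$, and $HJx=\pm\Sigma^{12}px$ would have order 32. This contradicts $16\pi^{11}_{26}=0$. ∎

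**Lemma 4.5.** *We have $p\Delta\pi^{12}_{29}=0$. There is a class $z\in A_{28}(11)$ such that $\ker(\Delta|\pi^{10}_{28})$ has order 4 and is spanned by $\eta\bar\mu$ and $pz$. The group $\Delta\pi^{10}_{28}\cong8$ is generated by $\Delta\xi''$, and $p$ is injective on it.*

*Proof.* For $\alpha\in\pi^{12}_{29}$, the stable image of $p\Delta\alpha$ is $\pm2\Sigma^\infty\alpha=0$. Since $\pi^{11}_{28}$ injects into the stable stem, $p\Delta\alpha=0$.

So $\Delta\varepsilon^*_{12}$ comes from some $z\in A_{28}(11)$. Then $\Sigma Jz=P(\eta\omega)=\Sigma(\theta'\omega)$. Since $HP=0$ on the odd sphere $S^{11}$, we get
$$HJz=H(\theta'\omega)=\eta^2\omega=4\nu^*.$$
Also $\Delta(\eta_{10}\bar\mu)=0$. Thus the kernel has order at least 4, in a group of order 32.

On the other hand $2\xi''\doteq\sigma_{10}\zeta$, and $p\Delta(\sigma_{10}\zeta)=2\sigma_9\zeta$ has order 4. So $p\Delta\xi''$ has order 8, and the assertions follow. ∎

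## 5. The Homotopy Groups $\pi_{23}(SO(n))$

**Proposition 5.1.** *The generators are as follows.*

- $A_{23}(10)$: $[\sigma_9^2]$ (32), $y$, $\Delta\kappa_{10}$.
- $A_{23}(11)$: $[\sigma_9^2]$, $y$.
- $A_{23}(12)$: $[\sigma_9^2]$, $y$, $\Delta\theta$.

*Moreover, $\Delta$ is injective on $\pi^{10}_{24}$ and on $\pi^{12}_{24}$, and $|\Delta\pi^9_{24}|=4$.*

*Proof.* *The lower bound.* The class $Jy$ is stably trivial, since $\pi_{23}(SO)$ is torsion-free. Its Hopf invariant is $\nu_{13}\kappa$. The group $\Sigma B_{23}(6)$ injects into $\pi^S_{23}$, so
$$Jy=\bar\kappa_7\nu-\nu_7\bar\kappa.$$
On $S^9$, this class and $J(a\mu\sigma)=\sigma_9^2\mu$ span a group $2^2$. Since $J\Delta\pi^9_{24}=0$, the image of $A_{23}(9)$ in $A_{23}(10)$ has order at least 4.

Next, $\Delta\sigma_9^2=a(\bar\nu+\varepsilon)\sigma=0$ and $\Delta(2\kappa_9)=0$. The classes $\sigma_9^2$ and $2\kappa_9$ span a group of order 32. Hence $|A_{23}(10)|\ge128$.

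*The upper bound.* The group $A_{23}(12)$ is finite, $A_{23}(13)\cong\infty+2$, and $|\pi^{12}_{24}|=4$. So $|A_{23}(12)|\le8$. By Lemma 4.2, $|A_{23}(11)|\le4$. Since $|\pi^{10}_{24}|=32$, we get $|A_{23}(10)|\le128$.

All these inequalities are therefore equalities. As $|A_{23}(9)|=16$, this proves the last sentence of the proposition. It also shows that the kernel of $p$ on $A_{23}(10)$ is $2^2$, and that $A_{23}(10)\to A_{23}(11)$ is onto.

*The extensions.* The class $\Delta\sigma_{10}^2-2[\sigma_9^2]$ lies in $\ker p$. Hence $16[\sigma_9^2]=8\Delta\sigma_{10}^2\ne0$. On $S^{10}$ the class $Jy$ is a basis element, so it is not divisible by 2. Also $p\Delta\kappa_{10}=2\kappa_9$. This gives the generators of $A_{23}(10)$.

Since $J\Delta\sigma^2_{10}\doteq2\psi_{10}$, the class $\Delta\sigma_{10}^2$ has no $y$-component. Thus $\Delta\sigma^2_{10}\doteq2[\sigma_9^2]$, which gives $A_{23}(11)$. Finally, $\Delta\theta$ is a lift of $\theta'$ of order 2. ∎

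## 6. The Homotopy Groups $\pi_{24}(SO(n))$

**Proposition 6.1.** *There is a class $e$ for which the generators are as follows.*

- $\pi_{24}(G_2)$: $y\eta$, $h\mu\sigma$, $\langle\eta_6\bar\mu\rangle$.
- $A_{24}(10)$: $\Delta\Sigma\rho'$ (16), $e$ (4), $a\bar\mu$, $[\sigma_9^2]\eta$, $y\eta$.
- $A_{24}(11)$: $e$ (4), $a\bar\mu$, $[\sigma_9^2]\eta$, $y\eta$.
- $A_{24}(12)$: $e$, $a\bar\mu$, $[\sigma_9^2]\eta$, $y\eta$, $(\Delta\theta)\eta$, $[\eta_{11}]\theta$.
- $A_{24}(13)$: $e$, $a\bar\mu$, $[\sigma_9^2]\eta$, $\Delta\Sigma\theta$.

*Proof.* *The group $G_2$.* By (Q3), $q$ is injective in degree 24, and its image is the kernel of the composite $\pi^6_{24}\to\pi_{23}(SU(3))\to\pi^5_{23}$. This composite kills $q(y\eta)=P(\Sigma\theta)\eta$ and $\eta_6\bar\mu$, and it sends $\zeta_6\sigma$ to $2\zeta_5\sigma$, of order 4. Since $4\zeta_6\sigma=q(h\mu\sigma)$, the first line follows.

The classes $g\eta\mu$ and $h\mu\sigma$ have the same projection. So (2.2) gives $a\sigma'\eta\mu=h\mu\sigma$ in $SO(9)$.

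*Boundaries over $S^9$.* From (Q2) and (2.2),
$$\Delta(\sigma\nu^3)=\Delta(\sigma\eta\varepsilon)=0,\qquad\Delta(\sigma\mu)=a\eta\mu\sigma,\qquad\Delta(\mu\sigma)=h\mu\sigma+a\eta\mu\sigma.\tag{6.1}$$
By Lemma 4.1 the last two classes are independent. So the image of $A_{24}(9)$ in $A_{24}(10)$ is $2^4$.

One degree lower,
$$\Delta(\sigma\bar\nu)=\Delta(\sigma\varepsilon)=a\eta\bar\varepsilon=g\nu^3,\qquad\Delta\bar\varepsilon=h\bar\varepsilon+g\nu^3.$$
These classes come from $G_2$ and are killed by $q$, so they are multiples of $2y$. But $|\Delta\pi^9_{24}|=4$ and $2\Delta\rho'=0$. Therefore they span $\{0,2y\}$, and $\Delta\rho'$ lies outside this span. It follows that
$$\ker(\Delta|\pi^9_{24})=\mathbb Z/8\{2\rho'\}\oplus2^2,$$
where the second summand contains $\sigma^2\eta$. Since $\bar\varepsilon_8\nu=0$, it also follows that
$$2y\nu=0.\tag{6.2}$$

We now have $|A_{24}(10)|=512$. By Proposition 5.1 and Lemma 4.2, $A_{24}(11)$ is the quotient of $A_{24}(10)$ by $\mathbb Z/16\{\Delta\Sigma\rho'\}$, and so it has order 32.

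*The class $e$.* In $SO(10)$ we have $a\bar\nu=a\varepsilon$ and $h\sigma=a\eta_7\sigma=a\sigma'\eta$. Hence $\Delta\nu_{10}^2=a\bar\nu+c\,a\sigma'\eta$ with $c\in\{0,1\}$. Composing with $\eta$ and using $a\nu^3\ne0$ gives $c=1$. Also $(\varepsilon_7+\sigma'\eta)\bar\nu=2\eta_7\bar\varepsilon=0$. So we may choose
$$e\in\{a,\ \varepsilon_7+\sigma'\eta,\ \bar\nu_{15}\}\subseteq A_{24}(11).$$
Then $2e\in a\circ\{\varepsilon_7+\sigma'\eta,\bar\nu,2\iota\}$. Suspending three times and applying (Q1) shows that the inner bracket is $\nu_7\kappa$ modulo $\eta_7\mu\sigma$ and $\sigma'\eta\mu$. By (6.1), $a$ kills these two classes in $SO(10)$. Thus
$$2e=a\nu\kappa=\Delta\kappa_{11}\ne0.$$

*The case $n=11$.* The $J$-images of $a\nu\kappa$ and $a\bar\mu$ are independent on $S^{11}$. The class $y\eta$ is nonzero in $A_{24}(10)$ by (6.1), and its $J$-image there is $[\iota_{10},\bar\varepsilon]=0$. By (K) it is nonzero in $K_{24}(11)$. The class $[\sigma_9^2]\eta$ is independent of these three, because $\sigma^2\eta$ is not a multiple of $p\Delta\Sigma\rho'=2\rho'$. So the listed classes span a group $4+2^3$, which is all of $A_{24}(11)$.

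*The case $n=10$.* Lift $e$ to $A_{24}(10)$, and subtract a multiple of $\Delta\Sigma\rho'$ so that $2pe=0$. Then $2e$ comes from $A_{24}(9)$, so $4e=0$. The extension therefore splits.

*The cases $n=12,13$.* Passing to $SO(12)$ kills exactly $2e$. The classes $(\Delta\theta)\eta$ and $[\eta_{11}]\theta$ have order 2 and lift a basis of $\pi^{11}_{24}$.

By Proposition 5.1 and Lemma 4.3, $A_{24}(13)$ is a quotient of $A_{24}(12)$ of order 16. Since $J$ is injective on $A_{24}(14)$, the group $K_{24}(13)$ is generated by the nonzero class $\Delta\Sigma\theta$. The last three generators of $A_{24}(12)$ lie in $\ker J$, which gives the last line. ∎

## 7. The Homotopy Groups $\pi_{25}(SO(n))$

Choose $v\in\{g,\sigma_{14},\nu_{21}\}\subseteq\pi_{25}(G_2)$.

**Proposition 7.1.** *The generators are as follows, where $A_{25}(11)$ is regarded as a subgroup of $A_{25}(12)$.*

- $\pi_{25}(G_2)$: $v$ (32), $h\bar\mu$.
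- $A_{25}(10)$: $v$ (32), $a\eta\bar\mu$, $[\sigma_9^2]\eta^2$, $[\sigma_9\eta\varepsilon]$.
- $A_{25}(11)$: $v$ (4), $\Delta P\nu_{25}$ (4), $a\eta\bar\mu$, $\Delta\kappa_{12}$.
- $A_{25}(12)$: *the preceding four and* $[\sigma_{11}^2]$ (16).

*Moreover, $\ker(\Delta|\pi^n_{26})$ has order $8,2,2$ for $n=9,10,12$.*

The case $n=13$ is Lemma 4.3.

**Lemma 7.2.** *The map $\Delta':\pi^6_{26}\to\pi_{25}(SU(3))$ is onto.*

*Proof.* Put $x=\langle2P\iota_{13}\rangle\sigma_{11}^2$. Then
$$q(4x)=P(8\sigma_{13}^2)=P((\Sigma\theta)\eta^2)=q(y\eta^2).$$
Both $y\eta^2$ and $\pi_{25}(SU(3))$ are killed by 2, so $8x=0$. By (Q3), $[\nu_5\eta\mu]\sigma$ is a boundary.

The projection of this class to $S^5$ is stably zero. The projection of $\Delta'\bar\kappa'$ is stably $\pm2\Sigma^\infty\bar\kappa'=4\bar\kappa\ne0$. So there are two independent boundaries. ∎

*Proof of Proposition 7.1.* *The class $v$.* On $S^{11}$ we have $Jg\doteq2\sigma_{11}^2$. Hence an odd multiple of $Jv$ lies in $\{\sigma_{11}^2,2\sigma,\nu\}$. This bracket contains $\pm\sigma_{11}\nu^*$, by the definition of $\nu^*$. Its indeterminacy is
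$$\sigma_{11}^2\circ\pi^{25}_{36}+\pi^{11}_{33}\circ\nu,$$
which is killed by 2 because $\sigma_{18}\zeta=\rho_{18}\nu=0$. Therefore $Jv$ has order 4 on $S^{11}$, $S^{12}$ and $S^{13}$, as $\sigma\nu^*$ does.

By Lemma 7.2 and (Q3), $q$ identifies $\pi_{25}(G_2)$ with $\ker\Delta'\cong32+2$, and $q(h\bar\mu)=4\bar\zeta_6$. The group $B_{25}(11)$ has exponent 4. So $v$ cannot be the sum of a double and an element of order at most 2, and hence $v$ has order 32.

*The case $n=10$.* On $\pi^9_{26}$ we find
$$\Delta\bar\mu=h\bar\mu+a\eta\bar\mu,\quad\Delta(\nu\kappa)=h\nu\kappa,\quad\Delta(\sigma\eta\mu)=4a\zeta\sigma=4g\zeta,\quad\Delta(\eta\mu\sigma)=h\eta\mu\sigma+4g\zeta.$$
The last three come from $G_2$ and are killed by $q$, so they vanish. Thus the image of $A_{25}(9)$ is $32+2$. By (6.1), $|A_{25}(10)|=256$.

Write $2[\sigma_9\eta\varepsilon]=cv+c'a\eta\bar\mu$. Taking $J$-images on $S^{11}$ shows that $c$ is even. Taking stable images shows that $c'$ is even. Subtracting $(c/2)v$ therefore gives a lift of order 2.

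*The count.* We have $|\pi^{10}_{26}|=32$ and $pu\ne0$, so $|\Delta\pi^{10}_{26}|\le16$. Going up with Lemma 4.2,
$$|A_{25}(11)|\ge256\cdot4/16=64,\qquad|A_{25}(12)|=16\,|A_{25}(11)|\ge1024.$$
We have $|\pi^{12}_{26}|=128$ and $pt\ne0$, so $|\Delta\pi^{12}_{26}|\le64$. Going down with Lemma 4.3,
$$|A_{25}(12)|\le16\cdot64=1024.$$
Equality holds throughout. In particular $\ker(\Delta|\pi^{12}_{26})$ has order 2. By Lemma 4.4(3) it is generated by $8\sigma_{12}^2$. So $\Delta P\nu_{25}$ has order 4.

*The order of $v$ in $SO(11)$.* The image of $A_{25}(10)$ in $A_{25}(11)$ has order 16. Its quotient by the image of $A_{25}(9)$ is
$$pA_{25}(10)/p\Delta\pi^{10}_{26}.$$
The numerator is $2^2$. The denominator is cyclic, since $p\Delta(\sigma_{10}\mu)=0$. So the image of $A_{25}(9)$ has order at most 8. As $Jv$ and $J(a\eta\bar\mu)$ span a group $4+2$, the class $v$ has order exactly 4.

*The cases $n=11,12$.* By Lemma 4.2, $A_{25}(11)$ is the kernel of $p$ on $A_{25}(12)$. It contains $\Delta\kappa_{12}$, because $2\kappa_{11}=0$. It contains $\Delta P\nu_{25}$, because $p\Delta P\iota_{25}$ is stably zero and $\pi^{11}_{22}$ injects into the stable stem.

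The classes $Jv$ and $J(a\eta\bar\mu)$ still span $4+2$ on $S^{13}$, whereas $J\Delta\kappa_{12}=P\kappa_{25}$ is a nonzero element of $\ker\Sigma$. Also $J\Delta P\nu_{25}=0$. So the four listed classes span a group $4^2+2^2$, of the full order 64.

Finally, $2[\sigma^2_{11}]-\Delta\sigma^2_{12}$ lies in $A_{25}(11)$. Hence $16[\sigma_{11}^2]=8\Delta\sigma_{12}^2=0$. ∎

## 8. The Homotopy Groups $\pi_{26}(SO(n))$

Put $k_{14}=\Delta[\iota_{14},\iota_{14}]$. We have $Jk_{14}=0$ and $K_{26}(15)=0$, so $K_{26}(14)=\mathbb Z/256\{k_{14}\}$. By (K) and Lemma 4.2,
$$K_{26}(10)\subseteq K_{26}(11)\subseteq\dots\subseteq K_{26}(14).$$
Let $k_n$ be the generator of $K_{26}(n)$ that is a power of 2 times $k_{14}$. Let $[\eta_{10}^2]\in A_{12}(11)$ be the class with $J$-image $\theta'$.

**Proposition 8.1.** *The generators are as follows.*

- $A_{26}(14)$: $k_{14}$ (256), $t$ (8).
- $A_{26}(13)$: $k_{13}$ (128), $t$ (8), $\Delta\sigma_{13}^2$, $\Delta\kappa_{13}$.
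- $A_{26}(12)$: $w=[\Sigma^2\rho']$ (128), $d=\Delta\Sigma^3\rho'$ (16), $u-2d-16cw$ (4), $a\bar\sigma$, $[\eta_{10}^2]\kappa$, $[\eta_{11}]\kappa$, *for some* $c\in\{0,1\}$.
- $A_{26}(11)$: $k_{11}$ (64), $u$ (8), $a\bar\sigma$, $[\eta_{10}^2]\kappa$.
- $A_{26}(10)$: $k_{10}$ (64), *and suitable $J$-preimages of a basis of* $U_{26}(10)\cong8+4+2$.
- $\pi_{26}(G_2)$: $\langle2P\rho_{13}\rangle$ (32), $y\nu$.

*Proof.* The first line follows from Lemma 4.4(2).

*Orders.* We have $\Delta(\sigma_9\zeta)=a(\bar\nu+\varepsilon)\zeta=0$. Also $\Delta(\eta_9\bar\mu)=h\eta\bar\mu+4a\bar\zeta$, which is nonzero by Lemma 4.1. Hence $|\Delta\pi^9_{27}|=2$. Lemma 4.2 and Proposition 7.1 supply all the other terms of (2.1), and we obtain the following orders.

| $n$ | 14 | 13 | 12 | 11 | 10 | 9 |
|---|---|---|---|---|---|---|
| order of $A_{26}(n)$ | 2048 | 4096 | 65536 | 2048 | 4096 | 1024 |

*The cases $n=13,11$.* In both cases $U_{26}(n)\cong8+2^2$. The last three listed classes have orders $8,2,2$, and their $J$-images form a basis. For $n=13$ this follows from Lemmas 4.2 and 4.4(2). For $n=11$ it follows from Lemma 4.4(1), the other two images being $\sigma_{11}\bar\sigma$ and $\theta'\kappa$. So $J$ splits onto $U_{26}(n)$, and the table gives the order of $k_n$.

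*The case $n=12$.* By Lemma 4.2, $A_{26}(12)$ is generated by its subgroup $A_{26}(11)$, the class $[\eta_{11}]\kappa$ of order 2, and $w$. Its image in $A_{26}(13)$ has index 2 and does not contain $t$. So that image contains $k_{13}$ or $k_{13}+t$. Hence $w$ has order at least 128.

The class $d$ has order 16, and $m=2w-d$ lies in $A_{26}(11)$. Since $32w=16m$, the orders of $m$ and $w$ are exactly 64 and 128. So $m$ can replace $k_{11}$ as a generator of $A_{26}(11)$, and $64w=32k_{11}$.

The class $8d$ lies in $A_{26}(11)$ and has order 2. On $S^{12}$ its $J$-image is nonzero and divisible by 2, while $\sigma_{12}\bar\sigma$ and $(\Sigma\theta')\kappa$ are basis elements. Hence $8d=4u+64cw$ for some $c\in\{0,1\}$. The six listed classes therefore generate, and their orders divide the stated numbers. The product of those numbers is 65536, so the sum is direct.

*The case $n=10$.* By Lemma 4.1, $|\pi_{26}(G_2)|=64$. By Lemma 7.2, its image under $q$ is $2\pi^6_{26}\cong16+2$. So $32A_{26}(9)=0$. Since $\pi^9_{26}$ is elementary, $64A_{26}(10)=0$.

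Now $|U_{26}(10)|=64$, so $|K_{26}(10)|\ge4096/64=64=|K_{26}(11)|$. Therefore $k_{10}$ has order 64, and $J$ is onto $U_{26}(10)$. Having maximal order, $k_{10}$ generates a direct summand.

*The group $G_2$.* The class $2k_{10}$ comes from $SO(9)$, so $\pi_{26}(G_2)$ contains an element of order 32. This group is generated by $\langle2P\rho_{13}\rangle$, by $\ker q\cong2$, and by $y\nu$. The class $y\nu$ lifts $\nu_6^2\kappa=2\bar\kappa'$ and has order 2 by (6.2). The last line follows. ∎

## 9. The Homotopy Groups $\pi_{27}(SO(n))$

**Proposition 9.1.** *For suitable lifts, the generators are as follows.*

- $A_{27}(14)$: $\Delta\sigma_{14}^2$ (8), $\Delta\kappa_{14}$.
- $A_{27}(13)$: $a\bar\kappa$ (4), $[\sigma_{11}\mu]$.
- $A_{27}(12)$: $a\bar\kappa$ (4), $[\sigma_{10}\eta\mu]$, $[\sigma_{11}\mu]$.
- $A_{27}(11)$: $a\bar\kappa$ (8), $[\sigma_{10}\eta\mu]$.
- $A_{27}(10)$: $a\bar\kappa$ (8), $\Delta\xi''$ (8).
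- $\pi_{27}(G_2)$: $h\bar\sigma$.

*Proof.* We know that $A_{28}(15)=0$, that $A_{27}(15)\cong\infty$, and that $A_{27}(14)$ is finite. So $\Delta:\pi^{14}_{28}\to A_{27}(14)$ is bijective.

The kernel of $[\iota_{14},-]$ on $\pi^{14}_{28}$ is generated by $2\sigma^2_{14}$. So $K_{27}(14)$ is generated by $2\Delta\sigma_{14}^2$. Since $p\Delta\sigma_{14}^2=2\sigma_{13}^2$ has order 8, $p$ is injective on $K_{27}(14)$. By (K), $J$ is then injective on $A_{27}(n)$ for $n=13,12,11$.

By Lemma 4.2 these three groups have orders 8, 16 and 16. They embed in
$$U_{27}(13)\cong4+2^2,\qquad U_{27}(12)\cong4+2^4,\qquad U_{27}(11)\cong8+2^2.$$
In each case the first summand is generated by $J(a\bar\kappa)=\pm\sigma_n\bar\kappa$. So the groups are $4+2$, $4+2^2$ and $8+2$.

The generators for $n=11,12$ now follow from (2.1). Those for $n=13$ follow because $A_{27}(13)$ is the quotient of $A_{27}(12)$ by $\Delta(\sigma_{12}\mu)$, and $p\Delta(\sigma_{12}\mu)=0$.

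By Lemmas 4.2 and 4.5, $|A_{27}(10)|=64$. Both $p\Delta\xi''$ and the class $a\bar\kappa\in\ker p$ have order 8, which gives the fifth line.

Then $|A_{27}(9)|=16$, so $\pi_{27}(G_2)\cong2$ by Lemma 4.1. Its generator is $h\bar\sigma=\Delta\bar\sigma_9\ne0$. ∎

## 10. The Homotopy Groups $\pi_{28}(SO(n))$

**Proposition 10.1.** *The generators are as follows.*

- $A_{28}(14)$: $\Delta\rho_{14}$ (32).
- $A_{28}(13)$: $[\sigma_{11}\eta\mu]$, $[\bar\mu_{11}]$.
- $A_{28}(12)$: *the preceding two and the boundaries of the four generators of* $\pi^{12}_{29}$.
- $A_{28}(10)$: $[\bar\zeta_9]$ (8), $g\kappa$, $v\nu$, $h\bar\kappa$.
- $\pi_{28}(G_2)$: $g\kappa$, $v\nu$, $h\bar\kappa$.

*The group $A_{28}(11)$ is $2^5$ or $4+2^3$. It is generated by $[\eta_{10}\bar\mu]$, $z$ and the image of $A_{28}(10)$.*

*Proof.* *The cases $n=14,13,12$.* Start from $A_{28}(15)=0$. By Lemma 4.2 and (K), the three groups have orders 32, 4 and 64, and $J$ is injective on them. The groups $B_{28}(13)$ and $B_{28}(12)$ are elementary. The generators follow from Lemma 4.2 and $p\Delta\pi^{12}_{29}=0$.

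*The case $n=11$.* We first show that $|\Delta\pi^{11}_{29}|\le2$. For $\alpha\in\pi^{11}_{29}$,
$$p\Delta\Sigma\alpha=2\iota_{11}\circ\alpha=2\alpha+\sigma_{11}\nu\circ H\alpha=2\alpha.$$
So $\Delta$ factors through $\pi^{11}_{29}/2\cong2^3$. It kills $\eta\bar\mu$ and $p\Delta\xi_{12}$, whose stable images are $\eta\bar\mu$ and $\pm2\nu^*$. The stable image of $2\pi^{11}_{29}$ is generated by $4\nu^*$, so these two classes are independent modulo $2\pi^{11}_{29}$. This proves the bound.

By (K) and $K_{28}(12)=0$,
$$K_{28}(9)\subseteq K_{28}(10)\subseteq K_{28}(11)\subseteq\Delta\pi^{11}_{29}.$$
The class $g\kappa$ is nonzero in $A_{28}(9)$, by Lemma 4.1 and $q(g\kappa)=(\bar\nu_6+\varepsilon_6)\kappa\ne0$. By (2.2), its $J$-image is $2\sigma_9^2\kappa=0$. So all four groups in the chain equal $\mathbb Z/2\{g\kappa\}$.

By (2.1), $|A_{28}(11)|=64\cdot2/4=32$. The quotient of $A_{28}(11)$ by $g\kappa$ embeds in the elementary group $B_{28}(11)$. So $A_{28}(11)$ is $2^5$ or $4+2^3$. Lemma 4.5 gives the generators.

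*The case $n=10$ and the group $G_2$.* By Lemmas 4.2 and 4.5, $|A_{28}(10)|=64$ and $|A_{28}(9)|=16$. So $|\pi_{28}(G_2)|=8$. The projections of $g\kappa$, $h\bar\kappa$ and $v\nu$ are
$$(\bar\nu_6+\varepsilon_6)\kappa,\qquad\varepsilon_6\kappa,\qquad\nu_6\bar\sigma\bmod2\rho'''\sigma.$$
These are independent elements of order 2 in $\pi^6_{28}$, so the three classes form a basis.

Since $\Delta\bar\kappa_9=h\bar\kappa+a\eta\bar\kappa$, the same classes form a basis of the image of $A_{28}(9)$ in $A_{28}(10)$. That image contains $2[\bar\zeta_9]-\Delta\bar\zeta_{10}$. Hence $8[\bar\zeta_9]=4\Delta\bar\zeta_{10}=0$. ∎

This completes the proof of Theorem 1.1.
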